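# Integrable Friedmann universes with curvature, several perfect fluids and a scalar field with exponential potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Friedmann model of any spatial curvature containing a scalar field with potential $V\propto\exp(-\sqrt6\,\sigma\kappa\varphi)$ and finitely many fluids $p_j=(1-h_j)\varepsilon_j$, $0\le h_j\le2$. Curvature counts as a component with $h=4/3$. We find all parameters for which the model has an algebraic first integral, with no bound on its degree. For one component these are the classes of Dehnen, Gavrilov and Melnikov and five isolated points. For two components there are two triangular families and one isolated model. For three or more there are none. The isolated two-component model appears to be new. It has $\sigma=1/3$, a fluid $p=5\varepsilon/9$ and arbitrary curvature, and we obtain its general solution in Weierstrass functions.

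## 1. Introduction

Compactified supergravity and string models commonly contain a scalar field with potential

$$V(\varphi)=\frac{V_0}{\kappa^2}e^{-\sqrt6\sigma\kappa\varphi},\qquad \kappa=\sqrt{8\pi G_N},\quad\sigma>0,\quad V_0\ne0 .$$

Its qualitative dynamics in a Friedmann universe with a fluid $p=(1-h)\varepsilon$ is well understood [1,2]. General solutions are much rarer. Dehnen, Gavrilov and Melnikov [3] integrated four classes of flat one-fluid models (see also [4]). Fermi, Gengo and Pizzocchero [5] added matter and curvature to the integrable scalar cosmologies of Fré, Sagnotti and Sorin [6]. These works give sufficient conditions for integrability.

The flat one-fluid model is equivalent to a Hamiltonian $p_1p_2+q_1^{k_1}q_2^{k_2}$ at fixed energy. Integrals of high degree for such Hamiltonians were found in [7,8]. Combot, Maciejewski and Przybylska [9] treated all rational exponents by reduction to a planar Lotka–Volterra system, using the classification of Moulin Ollagnier [10]. That reduction depends on a scaling symmetry, which curvature or a second fluid destroys.

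Here we settle the problem for any number $N\ge1$ of components, with exponents $0\le h_1<\dots<h_N\le2$ and non-zero amplitudes of either sign. Curvature is a component with $h=4/3$. Algebraic integrability is defined in section 2.

**Theorem.** *The model is algebraically integrable exactly in the following cases.*

*One component, $h=h_1$:*

- **A.** $h=0$.
- **B.** $\sigma=1-h/2$.
- **C1.** $\sigma=1-h/4$.
- **C2.** $\sigma=|1-h|$, $h\neq2$.
- **D.** $(\sigma,h)=(\frac13,\frac49),\ (\frac45,\frac65),\ (\frac53,\frac{16}9),\ (\frac43,\frac{14}9),\ (\frac32,\frac54)$.

*Two components:*

- **E.** $h_2=2h_1$, and $\sigma=1-h_1/2$ or $\sigma=1-h_1$.
- **F.** $\sigma=\frac13$, $h_1=\frac49$, $h_2=\frac43$.

*No model with three or more components is algebraically integrable.*

Classes **A**–**C2** are those of [3], and **E** is of the triangular type used in [5,6]. Four of the points **D**, all but the second, correspond to entries in the list of [9] as reproduced in [11]. The new results are the classification for $N\ge2$ and the class **F** with its general solution. We prove the one-component case independently, because we need information on the leading terms of its integrals.

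Section 2 describes the model and section 3 integrates the listed classes. Section 4 proves that the list is complete. Section 5 discusses consequences and an elementary closed universe.

## 2. The model

Let $a$ be the scale factor and $t_c$ the cosmic time. The densities are $\varepsilon_j=\rho_ja^{-3(2-h_j)}/\kappa^2$, and curvature $k$ contributes $\rho=-3k$ at $h=4/3$. Terms with equal $h$ are merged. Put

$$\xi=\tfrac32\Big(\ln a+\frac{\kappa\varphi}{\sqrt6}\Big),\qquad \eta=\tfrac32\Big(\ln a-\frac{\kappa\varphi}{\sqrt6}\Big),\qquad dt_c=\frac2{\sqrt3}a^3dt .$$

The Einstein–scalar equations become

$$\dot\xi=p_\eta,\quad\dot\eta=p_\xi,\quad\dot p_\xi=U_\xi,\quad\dot p_\eta=U_\eta,\qquad p_\xi p_\eta=U, \tag{2.1}$$

$$U=\sum_{j=1}^N\rho_je^{h_j(\xi+\eta)}+V_0e^{b_1\xi+b_2\eta},\qquad b_1=2(1-\sigma),\quad b_2=2(1+\sigma).$$

For $d_1d_2\neq0$, the variables $X=e^{d_1\xi}$, $Y=e^{d_2\eta}$ and a time $d\tau\propto XY\,dt$ give

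$$X''=\tilde U_Y,\qquad Y''=\tilde U_X,\qquad X'Y'=\tilde U,\qquad \tilde U\propto U/(XY). \tag{2.2}$$

Let $R$ be the ring generated by $p_\xi,p_\eta$ and all exponentials $e^\lambda=e^{\lambda_1\xi+\lambda_2\eta}$, $\lambda\in\mathbb C^2$, modulo the constraint. Let $D$ be the derivative along (2.1). The model is *algebraically integrable* if it has a non-constant first integral algebraic over the fraction field of $R$. Conservation is required only on the constraint surface. Such an integral gives the general solution by quadratures, through the Hamilton–Jacobi method.

We use the following degrees. Given a real-linear functional $\ell$ on exponents, give $e^\lambda$ degree $\ell(\lambda)$. Give the momenta degree $\ell_{\max}/2$, where $\ell_{\max}$ is the maximum of $\ell$ on the exponents of $U$. The graded ring is the ring $R$ of the truncated potential, in which only the maximal terms are kept. It has no zero divisors, and the leading part of an integral is an integral of the truncated system.

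**Lemma 1.** *If the model is algebraically integrable, or if $D\Phi=K\Phi$ for some non-unit $\Phi\neq0$ and some $K$ in $R$, then $R$ contains a non-constant integral.*

*Proof.* An algebraic integral is algebraic over a subring with exponents in $\Lambda_0\oplus\mathbb Z^d$, where $\Lambda_0$ is generated by the exponents of $U$. Some coefficient of its minimal polynomial is a non-constant integral. Eliminating $e^{b_1\xi+b_2\eta}$ by the constraint shows that this subring is a localized polynomial ring, so it has unique factorization. The coprime numerator and denominator satisfy $D\Phi=K\Phi$, and one of them is a non-unit.

The operator $D$ raises degrees by at most $\ell_{\max}/2$. So a term $e^\lambda p_\xi^k$ or $e^\lambda p_\eta^k$ of $K$ obeys $\ell(\lambda)+(k-1)\ell_{\max}/2\le0$. Using both $\ell$ and $-\ell$, we get $k\le1$, with $\lambda=0$ if $k=1$. Thus the part of $K$ odd in the momenta is $c_1p_\xi+c_2p_\eta$ with constant $c_i$. If $\bar\Phi$ is $\Phi$ with reversed momenta, then $\Phi\bar\Phi\,e^{-2(c_1\eta+c_2\xi)}$ is the required integral. ∎

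Multiplication by the time-reversed polynomial is a device from [12].

## 3. General solutions

**A.** The momentum $b_2p_\xi-b_1p_\eta$ is conserved.

**B, C1, C2, E.** Except in the case $\sigma=h-1$, there is a number $d$ such that $b_1$ and all $h_j$ lie in $\{d,2d\}$. With $d_1=d_2=d$ in (2.2) we get $\tilde U=Xf(Y)+g(Y)$. Hence $Y'^2-2\int f\,dY$ is conserved, and $X$ follows from the linear equation $X'Y'=Xf+g$. For $\sigma=h-1$ interchange $X$ and $Y$. The primitive of $f$ is a sum of powers, except at $(\sigma,h)=(1,2)$, where it is a logarithm.

**D.** Put $\alpha=b_1/h$ and $\beta=b_2/h$. The five points are

$$(\alpha,\beta)=(3,6),\ (\tfrac13,3),\ (-\tfrac34,3),\ (-\tfrac37,3),\ (-\tfrac45,4). \tag{3.1}$$

The first is solved below, as **F** with $\rho_2=0$. For the others take $d_1=b_1$, $d_2=h$, so that $\tilde U=c_1X^{1/\alpha-1}+c_2Y^{\beta-1}$.

If $\beta=3$, then $X''=2c_2Y$ and

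$$X'X'''-\tfrac12X''^2=CX^k,\qquad C=2c_1c_2,\quad k=2,\ -\tfrac73,\ -\tfrac{10}3 . \tag{3.2}$$

The inversion $z=1/X$, $d\theta=X^{-4/3}d\tau$, familiar from Emden–Fowler equations [13], gives

$$z_\theta=-X^{-2/3}X',\quad z_{\theta\theta}=-X^{2/3}X''+\tfrac23X^{-1/3}X'^2,\quad z_{\theta\theta\theta}=-X^2X'''+\tfrac23XX'X''-\tfrac29X'^3 .$$

It preserves the form of (3.2) and replaces $k$ by $-k-4/3$. So all three cases reduce to $k=1$ or $k=2$. There (3.2) implies the linear equation $X''''=C$ or $X''''=2CX$. The respective integrals are $X'''^2-2CX''$ and $X'''^2+2C(X'^2-2XX'')$.

For $(-\frac45,4)$ take

$$I=X'^4-12c_2XY^2X'^2+48c_2^2X^2Y^4-96c_1c_2X^{-1/4}Y-64c_2X^3Y'^2 .$$

Then $I'=-24c_2X(YX'+8XY')(X'Y'-\tilde U)=0$.

**F.** Take $d_1=d_2=4/9$ and $dt_c=\frac{3\sqrt3}2a^{5/3}d\tau$. Then

$$\tilde U=\rho_1+\rho_2X^2Y^2+V_0X^2Y^5,$$

where $\rho_2=-3k$ if the second component is curvature. Introduce

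$$s=XY=a^{4/3},\qquad w=V_0Y^3=\kappa^2a^2V(\varphi),\qquad q=Y'/Y,\qquad n=w+2\rho_2 .$$

Equations (2.2) give

$$w'=3qw,\qquad q'=s(w+n)-q^2,$$

$$qs'=sq^2+\rho_1+\tfrac12s^2(w+n),\qquad s''=2\rho_1+s^2(6w+3n).$$

Define $\wp=q^2-\frac12sn$. Then $\wp'=-2q^3+sq(\frac12w+2n)-\frac12ns'$, and a second differentiation yields

$$\wp''=6q^4-6snq^2+\tfrac32s^2n^2+\rho_1(n-w)=6\wp^2+2\rho_1\rho_2 .$$

Therefore

$$g_3=4\wp^3+4\rho_1\rho_2\wp-\wp'^2$$

is a first integral, quartic in the velocities. It is not constant: as a function of $(q,s,w)$ it has a pole at $q=0$. Thus $\wp$ is the Weierstrass function $\wp(\tau-\tau_0;g_2,g_3)$ with $g_2=-4\rho_1\rho_2$.

Substituting the expression for $qs'$ into $q\wp'$ gives a second identity,

$$2nq\wp'+4\rho_2q^2\wp+2(w+n)\wp^2+\rho_1n^2=0. \tag{3.3}$$

For $\rho_2\ne0$ put $\Omega=n/w$. Since $\wp\Omega'-\frac32\wp'\Omega=-\frac3{2w}(4\rho_2q\wp+n\wp')$, identity (3.3) gives

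$$\big(\wp\Omega'-\tfrac32\wp'\Omega\big)^2=\tfrac94\big(4\wp^3-g_3\Omega^2\big). \tag{3.4}$$

This is separable in $\Omega\wp^{-3/2}$. The general solution is

$$\Omega=2\Big(\frac{\wp^3}{g_3}\Big)^{1/2}\sin\Big(C+\frac32\sqrt{g_3}\int\frac{d\tau}{\wp}\Big),$$

$$w=\frac{2\rho_2}{\Omega-1},\qquad q=\frac{w'}{3w},\qquad a^{4/3}=\frac{2(q^2-\wp)}{w+2\rho_2},\qquad V(\varphi)=\frac{w}{\kappa^2a^2}. \tag{3.5}$$

It contains the three constants $\tau_0,g_3,C$. Hyperbolic functions replace the sine when $g_3<0$. For $\rho_2=0$, identity (3.3) gives instead $\big(1/(w\wp')\big)'=3\rho_1/(2\wp'^2)$.

## 4. Completeness of the list

Let $I\in R$ be a non-constant integral. Splitting it into parts, we may assume that it is even or odd in the momenta and that its exponents lie in one coset of $\Lambda_0$. Whenever a leading part of $I$ is constant, we subtract that constant.

The exponents of $U$ span a triangle, or a segment if $N=1$. We expand $I$ at its vertices. Such polygons were used for Euclidean exponential systems by Kozlov and Treshchev [14], and bi-homogeneous leading terms were used in [9].

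### 4.1. Expansion at a vertex

Let the vertex $(d_1,d_2)$, with $d_1d_2\ne0$, maximize a generic $\ell$. Write the other exponents of $U$ as $(x_jd_1,y_jd_2)$. After normalization (2.2) has

$$\tilde U=1+\sum_j c_jX^{x_j-1}Y^{y_j-1},\qquad c_j\neq0 .$$

We call $\gamma_j=(x_j-1,y_j-1)$ the *generators*, and let $\Sigma$ be the semigroup they generate.

Put $P=Y'$ and $Z=X-Y/P^2$, and use $Y$ as time. Then $I$ satisfies

$$\partial_YI+\sum_j\{I,H_j\}=0,\qquad H_j=-c_jX^{x_j-1}Y^{y_j-1}/P,$$

where $\{f,g\}=f_Zg_P-f_Pg_Z$ and $\partial_Y$ is taken at fixed $Z,P$.

The integral is a finite sum of monomials $X^\mu Y^\nu P^k$ with $k\in\mathbb Z$. Give $X,Y,P$ the bidegrees $(1,0)$, $(0,1)$, $(-\frac12,\frac12)$. Order bidegrees by $-\ell$, so that all $\gamma_j$ are positive. Write $I=\sum_{\lambda\ge0}I_\lambda$, where $\lambda$ is the bidegree relative to the leading term $I_0$. Then

$$\partial_YI_\lambda=-\sum_j\{I_{\lambda-\gamma_j},H_j\}. \tag{4.1}$$

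A component annihilated by $\partial_Y$ is a multiple of $Z^iP^k$ with integers $i\ge0$ and $k$. Its *type* is twice its bidegree, $(2i-k,k)$. Two monomials in $Z,P$ commute exactly when their types are parallel. We write $(A,B)$ for the type of $I_0$. Both entries have the parity of $I$, and $A+B\ge0$.

Call a pair $(x,y)$ *obstructing* if $x=0$, or if $x,y\notin\mathbb Z_{>0}$ and $x+y\notin\mathbb Z_{\le0}$. For such a pair,

$$\zeta^{y-1}(1-\zeta)^{x-1}d\zeta \tag{4.2}$$

has no primitive $\zeta^y(1-\zeta)^xg(\zeta)$ with $g$ rational. For $x=0$ this is because of the residue at $\zeta=1$. Otherwise $g$ can have no finite poles, and a polynomial $g$ gives a derivative that grows too fast at infinity.

**Lemma 2.** *Let $\gamma\in\Sigma$ be the smallest element of $\Sigma$ in its class modulo $\mathbb Z^2$, with only one representation as a sum of generators. Then $(A,B)$ is parallel to $2\gamma+(1,1)$ in each of these cases:*

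*(i) $\gamma=(x-1,y-1)$ is a generator and $(x,y)$ is obstructing.*

*(ii) $\gamma$ is the sum of the generators $\gamma_1=(x-1,y-1)$ and $\gamma_2=(x'-1,y'-1)$, with $y'>0$, and either*

- *$x'=1$, $x\ne1$, and $(x-1,y+y')$ is obstructing; or*
- *$x'=2$, $(x+1)y'+x+3y\ne2$, and $(x,y+y')$ is obstructing.*

*The same holds with $X$ and $Y$ interchanged.*

*Proof.* The equations (4.1) with $\gamma-\lambda\in\Sigma\cup\{0\}$ form a closed subsystem. Suppose that one of its components with $\lambda\notin\Sigma\cup\{0\}$ is non-zero. The smallest such component is annihilated by $\partial_Y$, so $\lambda\in\mathbb Z^2$ by parity. Then $\gamma-\lambda$ contradicts the minimality of $\gamma$. Thus only $\lambda\in\Sigma\cup\{0\}$ occur.

In case (i) we get $\partial_YI_\gamma=-\{I_0,H\}$, where $H$ is the term belonging to $\gamma$.

In case (ii), omitting the constants $c_j$, we have $H_2=\partial_YG$ with

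$$G=-\frac{Y^{y'}}{y'P}\quad(x'=1),\qquad G=-\frac{ZY^{y'}}{y'P}-\frac{Y^{y'+1}}{(y'+1)P^3}\quad(x'=2).$$

Minimality gives $\gamma_2\notin\mathbb Z^2$, so $I_{\gamma_2}=-\{I_0,G\}$. By (4.1) and the Jacobi identity,

$$\partial_Y\big(I_\gamma+\{I_{\gamma_1},G\}\big)=\{I_0,\{G,H_1\}\}.$$

Modulo the $Y$-derivative of a monomial, $P^3\{G,H_1\}$ equals, respectively,

$$\frac{x-1}{y'}X^{x-2}Y^{y+y'-1},\qquad\frac{(x+1)y'+x+3y-2}{y'(y'+1)}X^{x-1}Y^{y+y'-1}.$$

Now set $\zeta=-Y/(ZP^2)$, so that $X=Z(1-\zeta)$. In all cases $\{I_0,e\,\partial_Y\psi(\zeta)\}$ is the $Y$-derivative of a finite sum of monomials. Here $\psi$ is a local primitive of the relevant form (4.2), and $e$ is a non-zero monomial in $Z,P$, with real exponents, of type $2\gamma+(1,1)$. But

$$\{I_0,e\,\partial_Y\psi\}=\partial_Y\big(\{I_0,e\}\psi+e\{I_0,\zeta\}\psi'\big).$$

If $\{I_0,e\}\neq0$, homogeneity gives a primitive of the excluded kind. Hence $\{I_0,e\}=0$. ∎

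### 4.2. One component

Let $N=1$ and $h>0$. Rescale so that $U=U_1+U_2$ with $U_1\propto e^{\xi+\eta}$ and $U_2\propto e^{\alpha\xi+\beta\eta}$. Then $\beta>\max(1,\alpha)$ and $\alpha+\beta\ge2$. Define

$$u=\frac{\alpha+\beta-2}{\beta-\alpha},\qquad v=\frac{\alpha+\beta-2\alpha\beta}{\beta-\alpha}.$$

We have $\alpha(1+u)=1-v$ and $\beta(1-u)=1+v$. Also $u\geq0$, and $u<1$ exactly when $\alpha<1$.

The scaling symmetry $S$ gives $e^\xi$, $e^\eta$ and the momenta the weights $1+u$, $1-u$ and $1$. We may take $I$ homogeneous. Then $I=e^\lambda f$, with $f$ weighted homogeneous in the polynomial ring $\mathbb C[p_\xi,p_\eta,U_1]$.

Each irreducible factor $f_i$ satisfies $Df_i=K_if_i$, with $K_i$ linear in the momenta by weight. Hence $I$ is a product of *prime* integrals $e^{\lambda_i}f_i$, with $f_i$ irreducible and not proportional to $U_1$ or $U_2$.

For a prime integral let $\omega$ be its weight and $(A,B)$ its type at the fluid vertex. If $\alpha\neq0$, let $(A^*,B^*)$ be its type at the scalar vertex. Then

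$$2\omega=(1+u)A+(1-u)B=(1-v)A^*+(1+v)B^*. \tag{4.3}$$

**Lemma 3.** *For $\alpha\ne1$ a prime integral has these properties.*

*(a) $A+B\le2$. Also $A^*+B^*\le2$ if $1/\alpha+1/\beta\ge2$.*

*(b) Let $\nu(1-\nu)=2uv$. If $uv<0$, then $\omega\in\{0,1,\nu,1-\nu\}$. If $2uv>1/4$, then $\omega=1$.*

*(c) $B^*\ge\max(B,0)$. Further, $A\ge0$ if $\alpha<1$, $A^*\ge0$ if $\alpha>1$, and $A^*=A$ if $\alpha<0$. For $\alpha<1$ the two types are not both $(1,1)$.*

*(d) If $(\alpha,\beta)$ is obstructing, then $\omega\ne0$ and $(A,B)=\omega(2\alpha-1,2\beta-1)$. The same holds at the scalar vertex with $(1/\alpha,1/\beta)$.*

Parts (a) and (b) use local exponents in the manner of [10,15].

*Proof.* On the plane $p_\xi+p_\eta=2$, the flow modulo scaling is the polynomial field $D-\frac12(Dp_\xi+Dp_\eta)S$. The curve $f=0$ is reduced and invariant. We use a classical fact [16]. If the eigenvalues at a singular point are not both zero and their ratio is not a positive rational, then exactly two formal invariant branches pass through it. They are smooth and tangent to the eigendirections.

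(a) At $p_\xi=p_\eta=1$, $U_2=0$ the eigenvalues are $-1$ and $\alpha+\beta-2\geq0$. One branch is $U_2=0$. So $f|_{U_2=0}$ has at most a simple zero there, and the order of this zero is $(A+B)/2$. The scalar vertex is treated symmetrically.

(b) At $p_\xi=1-u$, $p_\eta=1+u$, $U_1=2v/(\beta-\alpha)$ we have $D=S$. The Jacobian of $D-S$ in $(p_\xi,p_\eta,U_1)$ is

$$\begin{pmatrix}-v&\alpha(1-u)&1-\alpha\\ \beta(1+u)&v&1-\beta\\ U_1&U_1&0\end{pmatrix}.$$

It has trace $0$, determinant $2uv$, and eigenvalue $1$ along $S$. So the planar eigenvalues are $-\nu$ and $\nu-1$.

The cofactor of $f$ for the planar field equals $-\omega$ at this point. The lowest homogeneous part of $f$ therefore gives $\omega=m_1\nu+m_2(1-\nu)$, with $m_i\in\{0,1\}$ in both cases of (b). If $\nu$ is not real, the reality of $\omega$ leaves $0$ or $1$. The value $0$ would make $I$ a non-constant holomorphic integral of the planar field near the point. This is impossible for a non-real eigenvalue ratio.

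(c) Using $p_\xi=U/p_\eta$, write $I=\sum_{k\le K}C_kp_\eta^k$ with $C_K\ne0$. Then

$$\partial_\xi C_k=-U\partial_\eta C_{k+2}-(k+2)U_\eta C_{k+2}.$$

So $C_K$ depends only on $\eta$. It cannot be divisible by $U$, and hence $K\ge0$.

Consider a vertex at which the other exponent has $x<1$. There the leading term is the term of highest $X$-degree. By induction $C_{K-2r}$ has $X$-degree at most $r$, while $p_\eta$ has $X$-degree $1/2$. So the first entry of the type is $K$. This covers the fluid vertex for $\alpha<1$, and the scalar vertex for $\alpha>1$ or $\alpha<0$.

Interchanging $\xi$ and $\eta$ shows that $B^*\ge0$ is the degree of $I$ in $p_\xi$. This degree is at least $B$.

If $\alpha<1$ and both types are $(1,1)$, then $I$ is linear in the momenta. Homogeneity and its leading term give $I\propto p_\xi-p_\eta$, which is not conserved.

(d) Lemma 2(i) gives the direction of the type, and (4.3) gives the factor $\omega$. If $\omega=0$, then $I_0$ is constant. Subtracting it gives an integral of weight zero and non-zero type, contradicting the same formula. ∎

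We now prove the theorem for $N=1$. The value $\alpha=1$ is class **B**, so assume $\alpha\neq1$.

*Step 1.* Suppose $(\alpha,\beta)$ is obstructing. By (a) and (d), $A+B=2$, $\omega>0$ and $A<B$. So $A\le0$ and $\alpha\le1/2$. By (c), $A=0$. Hence $\alpha=1/2$, which is **C1**. In particular $\alpha=0$ is excluded.

In the remaining cases $\alpha$ or $\beta$ is a positive integer. The values $\alpha=2$ and $\beta=2$ give **C2**. Leaving these classes aside, we have $\beta>2$.

*Step 2.* Suppose $(1/\alpha,1/\beta)$ is obstructing. By (c) and (d), $\omega=-T<0$. Since $2\omega=(1-u)(A+B)+2uA$, the case $\alpha<1$ is impossible. Then $A^*\ge0$ gives $\alpha>2$, so $uv<0$. By (b), $T(T+1)=-2uv$.

The numbers

$$n=\tfrac12(A^*+B^*)=T\Big(1-\frac1\alpha-\frac1\beta\Big),\qquad j=\tfrac12(B^*-A^*)=T\Big(\frac1\alpha-\frac1\beta\Big)$$

are integers with $0<j<n<T-j$. In terms of them, $v=-(T+n)/j$ and $u=(T^2-n^2+j^2)/(2Tj)$. Hence

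$$j^2T^2(T+1)=(T+n)(T^2-n^2+j^2)<2T^3 .$$

So $j=1$ and $n\ge2$. The equation becomes $T^2=(n+1)(T+n)$, and $u=(n+1)(T+1)/(2T)$.

By (4.3), $l=(T+i)/u=(B-A)/2$ is an integer, where $i=(A+B)/2\in\{0,1\}$.

- If $i=0$, then $l=2+2(n-1)/(T+1)$, so $l=3$ and $T=2n-3$. This gives $n^2-12n+12=0$, which has no integer root.
- If $i=1$, then $l=2t$, where $t=T/(n+1)$ satisfies $t^2-t=n/(n+1)$. So $1<t<2$, and $l=3$, $n=3$, $T=6$.

Thus $(\alpha,\beta)=(3,6)$.

*Step 3.* Otherwise $\beta=m\ge3$ is an integer. Moreover, either $\alpha=1/n$ with an integer $n\ge3$, or $\alpha=-m/(km+1)$ with an integer $k\ge1$. By (a) and (4.3), $\omega=1$ forces $(A,B)=(1,1)$ or $(1/u,-1/u)$.

For $\alpha=1/n$ we have

$$\frac1u=\frac{mn-1}{mn-2n+1},\qquad\frac1v=\frac{mn-1}{mn-2m+1}.$$

Both numbers lie in $(1,3)$, and at least one is at most $2$. Either equals $2$ only for $m=n=3$. So $2uv>1/3$ and $\omega=1$.

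The scalar type is then $(1,1)$ or $(-1/v,1/v)$. By (c) we must have $m=n=3$. Using parity as well,

$$\text{for }(\alpha,\beta)=(\tfrac13,3)\text{ every prime integral has types }(2,-2),\ (-2,2). \tag{4.4}$$

For $\alpha=-m/(km+1)$ we have $v>1$ and

$$\frac1u=\frac{m(km+2)}{km(m-2)-2}.$$

This equals $3+12/(3k-2)$ for $m=3$ and $2+6/(4k-1)$ for $m=4$. For $m\ge5$ it lies in $(1,3)$ and differs from $2$, since $km(m-4)\ne2m+4$.

Apart from $(m,k)=(3,1)$ we thus have $u\ge1/6$, so $\omega=1$. The type $(A,B)=(1,1)$ would give $A^*=B^*=1$ by (c) and (4.3), which is excluded. So $1/u$ is an integer, and $(m,k)=(3,2)$ or $(4,1)$.

We have obtained exactly the points (3.1). This proves the theorem for $N=1$. We need one more fact.

**Lemma 4.** *If $\beta=2$, $0<\alpha<1$ and $\alpha\ne1/2$, then every prime integral has $A>B$ or $A=B=0$.*

*Proof.* By (a) and (c), the only other types are $(0,2)$ and $(1,1)$. For these $B^*\ge B\ge1$.

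If $1/\alpha\notin\mathbb Z$, then (d) gives $B^*=0$, a contradiction. If $\alpha=1/n$ with $n\ge3$, then $u=1/(2n-1)$, and (4.3) reads

$$(2n-1)\omega=(A^*+B^*)+(2n-3)B^*.$$

For $(0,2)$ the left side is $2n-2$, less than $2(2n-3)$. For $(1,1)$ it is $2n-1$, which forces $A^*=B^*=1$. Both are impossible. ∎

### 4.3. Several components

Let $N\ge2$.

*Step 1: stiff matter is excluded.* Suppose $h_1=0$. Put $s=\xi+\eta$, $L=p_\xi-p_\eta$ and $M=p_\xi+p_\eta$, and let $U_0(s)$ be the fluid part of $U$. Using $M^2=L^2+4U$, write

$$I=\sum_{k\ge0}e^{(\mu-2\sigma k)(\xi-\eta)}(f_k+g_kM),\qquad(f_0,g_0)\ne0,$$

where $f_k,g_k$ are polynomials in $L$ and exponentials of $s$. The leading equations are

$$\partial_sf=\mu Lg,\qquad(L^2+4U_0)\partial_sg+2g\,\partial_sU_0=\mu Lf. \tag{4.5}$$

The lowest $s$-exponent $\lambda$ of a solution satisfies $\lambda^2(L^2+4\rho_1)=\mu^2L^2$ identically in $L$. So $\mu=0$. Then $f_0=\phi(L)$, and $g_0^2(L^2+4U_0)$ is independent of $s$, so $g_0=0$. By our convention on constants, $\phi'\ne0$.

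The pair $(f_1,g_1)$ satisfies (4.5) with $\mu=-2\sigma$ and the extra term $4\sigma V_0\phi'(L)e^{2s}$ on the right of the second equation. Its lowest exponent must therefore be $2$. By the first equation, $f_1$ and $g_1$ have the same exponents. The highest one, $\lambda\ge2$, produces a term $e^{(\lambda+h_N)s}$ with the factor $(4\lambda+2h_N)\rho_N\neq0$, and nothing cancels it. This contradiction shows that $h_1>0$.

*Step 2: the edges.* Choose $\ell$ normal to the edge joining the scalar vertex to the first or the last fluid. The leading part of $I$ is a non-constant homogeneous integral of a one-component model. So both $(\sigma,h_1)$ and $(\sigma,h_N)$ are in the list of section 4.2. For $\sigma\ge1$ that list has at most one $h>0$, so $\sigma<1$.

Put $r=b_1/b_2\in(0,1)$, $x_j=h_j/b_1$ and $y_j=rx_j\in(0,1)$. For $j=1$ and $j=N$ we have

$$x_j\in\{\tfrac12,1,2\},\quad\text{or}\quad y_j=\tfrac12,\quad\text{or}\quad(x_j,y_j)\in\{(\tfrac13,\tfrac16),(3,\tfrac13)\}. \tag{4.6}$$

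*Step 3: the scalar vertex.* The functional $(\lambda_1,\lambda_2)\mapsto(r\lambda_1-\lambda_2)/(1-r)$ equals $1$ on every generator $(x_j-1,y_j-1)$. Order bidegrees by a small generic perturbation of it.

The $y_j$ are distinct modulo $1$. So Lemma 2(i) applies to every generator with $x_j\notin\mathbb Z$. The vectors $(2x-1,2rx-1)$ for different $x$ are not parallel. Hence **at most one $x_j$ is not an integer**.

Suppose there is one, and call it $x$. Suppose also that $x'\in\{1,2\}$ occurs among the $x_j$, and let $\gamma$ be the sum of the two generators. A sum of at most two generators congruent to $\gamma$ must contain the non-integer generator exactly once. Its second coordinate then determines the other summand. So $\gamma$ is minimal in its class and has one representation.

The vector $2\gamma+(1,1)$ is parallel to $(2x-1,2rx-1)$ only if $x'=2x$. Lemma 2(ii) therefore requires

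$$x'=1:\qquad x=\tfrac12,\quad\text{or}\quad(x+1)r=1,\quad\text{or}\quad x+(x+1)r=1; \tag{4.7}$$

$$x'=2:\qquad(x+2)r=1,\quad\text{or}\quad(5x+2)r=2-x. \tag{4.8}$$

Also $x_N\ge1$, since otherwise $x_1$ and $x_N$ would both be non-integers. Three cases remain.

*Step 4: $x_N=1$.* Then $N=2$ and $x=x_1<1$. Apply (4.6).

- If $x=1/2$, we get class **E**.
- If $(x_1,y_1)=(\frac13,\frac16)$, we get class **F**.
- If $y_1=1/2$, then $x>1/2$ and $(x+1)r=y_1+y_2>1$, contradicting (4.7).

*Step 5: $x_N=2$.* Here $h_N\le2$ gives $r\le1/3$. If all $x_j$ are integers, they are $1,2$, and we get class **E**.

Otherwise the non-integer $x$ equals $x_1$. This is clear if $1$ is absent from the $x_j$. If $1$ is present, then $(x+1)r<1$, and (4.7) gives $x<1$.

Apply (4.6) again. The pair $(\frac13,\frac16)$ has $r=1/2$, which is excluded. If $y_1=1/2$, then $(x+2)r>1$ and $(5x+2)r>5/2$, contradicting (4.8). So $x=1/2$, and (4.8) gives $r=1/3$.

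Now pass to the vertex of the last fluid. The generators are $(-\frac12,\frac12)$, $(-\frac34,-\frac34)$ and possibly $(-\frac12,-\frac12)$. Choose an ordering in which the first is the smallest. All elements of $\Sigma$ below $(-\frac34,-\frac34)$ lie in $(\frac12\mathbb Z)^2$. So Lemma 2(i) applies to both of the first two generators. It makes $(A,B)\neq0$ parallel to both $(0,1)$ and $(1,1)$, a contradiction.

*Step 6: $x_N>1$, $x_N\ne2$.* Put $\alpha=1/x_N$ and $\beta=1/y_N$. Then $0<\alpha<1$ and $\alpha\ne1/2$. By (4.6), either $\beta=2$ or $(\alpha,\beta)=(\frac13,3)$.

At both ends of this edge use orderings close to its normal, so that the generator along the edge is much smaller than the others. Then $I_0$ is the leading term of an integral of the edge model. By Lemma 4 and (4.4), at the fluid vertex we have $A>B$.

Let $\theta=h_{N-1}/h_N$. The generator $\delta=(\theta-1,\theta-1)$ is preceded only by multiples of $\gamma_0=(\alpha-1,\beta-1)$, whose second coordinates are integers. By Lemma 2(i), $(A,B)$ is parallel to $(2\theta-1,2\theta-1)$. Hence $\theta=1/2$.

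If $(\alpha,\beta)=(\frac13,3)$, then $(x_{N-1},y_{N-1})=(\frac32,\frac16)$. At the scalar vertex this generator is preceded only by multiples of the edge generator, whose first coordinates are integers. Lemma 2(i) makes the type parallel to $(3,-1)$, contradicting (4.4).

If $\beta=2$, consider $\delta+\gamma_0$ at the fluid vertex. It has one representation and is preceded only by $\delta$ and multiples of $\gamma_0$, none congruent to it. Apply Lemma 2(ii) with $X$ and $Y$ interchanged, taking $(x,y)=(\frac12,\frac12)$ and $(x',y')=(2,\alpha)$. We have $(x+1)y'+x+3y-2=3\alpha/2\ne0$, and $(\frac12,\frac12+\alpha)$ is obstructing.

Hence $(A,B)=t(\alpha-1,1)$ for some $t$. The inequality $A+B\ge0$ gives $t\ge0$, whereas $A>B$ gives $t<0$. This contradiction completes the proof of the theorem. ∎

## 5. Properties of solutions

The theorem has the following consequences for $\sigma>0$.

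- A curved universe with one fluid, $h\neq4/3$, is algebraically integrable only for radiation with $\sigma=1/3$ or $2/3$, and for $p=5\varepsilon/9$ with $\sigma=1/3$.
- Dust with curvature, and dust with radiation, are never algebraically integrable.
- A flat universe with dust alone, the case raised in [17], is algebraically integrable only for $\sigma=1/2$ and $3/4$.

By Lemma 1, a model outside the list does not even have an invariant hypersurface $\Phi=0$ with $\Phi\in R$ and $D\Phi\in\Phi R$. The theorem does not classify transcendental integrals. The point $(\sigma,h)=(1,2)$ of [3], whose integral contains a logarithm, shows that these can occur.

Class **F** includes an elementary closed universe. Take $k=1$, $\rho_1>0$, $V_0>0$, and the constant solution $\wp=\sqrt{\rho_1}$. Equation (3.4) becomes $\Omega'^2=9\sqrt{\rho_1}\,(1+2\Omega^2)$, and (3.5) gives

$$\Omega=\frac1{\sqrt2}\sinh\big(3\sqrt2\,\rho_1^{1/4}\tau\big),\qquad a^{4/3}=\frac{\sqrt{\rho_1}}3\,\frac{2+\Omega}{1-\Omega},\qquad\kappa^2a^2V(\varphi)=\frac6{1-\Omega},$$

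for $-2<\Omega<1$. Substitution into the equations for $q'$ and $qs'$ confirms this solution.

The scale factor increases monotonically. From $dt_c\propto a^{5/3}d\tau$ we find $a\propto t_c^{1/3}$ as $\Omega\to-2$, so the initial singularity is dominated by the kinetic energy of the field. As $\Omega\to1$ we find $a\propto t_c^3$ and $V\propto t_c^{-2}$. This closed universe therefore avoids recollapse and approaches the power-law inflationary attractor $a\propto t_c^{1/(3\sigma^2)}$.
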